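\documentclass[11pt,reqno]{amsart}

\usepackage{amsfonts,amssymb}
\usepackage{mathrsfs}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\L}{\mathscr{L}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ind}{ind}
\numberwithin{equation}{section}

\begin{document}
\title{The $\Gamma$-structure on Lagrangian Grassmannians via a Lefschetz number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that Lagrangian Grassmannians of odd rank are
$\Gamma$-manifolds: the degree of squaring is the Lefschetz number of inversion.
\end{abstract}
\maketitle

\section{Introduction and statement of the result}

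Let $\L\cong U(n)/O(n)$ be the manifold of unoriented Lagrangian subspaces of
$\R^{2n}=\C^n$. If we represent each subspace by the orthogonal reflection
fixing it, then conjugation of reflections is a product
\[
\Theta:\L\times\L\to\L,\qquad \Theta(R,S)=RSR.
\]
The following notion of non-triviality for a product goes back to Hopf
\cite{Hopf}.

\begin{Def}
Let $M$ be a closed connected orientable manifold and $\Theta:M\times M\to M$
a continuous map. The pair $(M,\Theta)$ is a \emph{$\Gamma$-manifold} if
neither $\Theta(x_0,\cdot)$ nor $\Theta(\cdot,x_0)$ has degree zero. As $M$ is
connected, the choice of $x_0\in M$ is immaterial.
\end{Def}

The aim of this note is a short proof of the following theorem of Albers,
Frauenfelder and Solomon, including their value for the degree.

\begin{Thm}[\cite{AFS}]\label{thm:main}
Let $n=2m+1$. Then $(\L,\Theta)$ is a $\Gamma$-manifold. More precisely,
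$\Theta(R_0,\cdot)$ has degree $\pm1$ and $\Theta(\cdot,R_0)$ has degree
$2^{m+1}$ for every $R_0\in\L$.
\end{Thm}

As observed in \cite{AFS}, Hopf's structure theorem for $\Gamma$-manifolds
\cite[Satz 1]{Hopf} then yields a result of Fuks.

\begin{Cor}[\cite{Fuks}]\label{cor:fuks}
If $n$ is odd, $H^*(\L;\mathbb{Q})$ is an exterior algebra whose generators
have odd degree.
\end{Cor}

\begin{Rmk}
The proof in \cite{AFS} finds the $2^n$ preimages of a regular value,
diagonalizes the differential at each of them, and adds up the resulting signs
by a recursion on binary sequences. Hanke and Quast \cite{HQ} later showed that
for a compact symmetric space with connected isotropy in its transvection
group, the product given by geodesic symmetries is a $\Gamma$-structure exactly
when the rational cohomology algebra is free. This covers $\L$ for odd $n$, but
takes Corollary~\ref{cor:fuks} as input. The proof below computes no Jacobian,
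involves no cancellation of signs, and uses no cohomology.
\end{Rmk}

In terms of symmetric unitary matrices, the two maps in
Theorem~\ref{thm:main} are inversion and squaring. The equations $A^2=I$ and
$A=A^{-1}$ have the same solutions, and near these solutions they are joined by
the family of equations
\[
A^{t+1}=A^{t-1},\qquad 0\le t\le 1.
\]
So the degree of squaring is the Lefschetz number of inversion. We are not
aware of an earlier use of this deformation. The gain is that inversion is an
isometry, and isolated fixed points of isometries always count positively. The
idea of evaluating a Lefschetz number with the help of a generic element of a
torus is classical: it is due to Weil \cite{Weil} and Hopf--Samelson \cite{HS}.

\section{Proof of Theorem \ref{thm:main}}

The reflections in Lagrangian subspaces are the maps $z\mapsto A\bar z$ with
$A$ unitary and $A\bar A=I$. Thus, as in \cite{AFS}, we write
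\[
\L=\{A\in U(n)\mid A^T=A\},\qquad \Theta(A,B)=A\bar BA=AB^{-1}A.
\]
The group $U(n)$ acts transitively by $A\mapsto UAU^T$, and the stabilizer of
$I$ is $O(n)$. For odd $n$ we have $O(n)=\{\pm I\}\times SO(n)$, where $-I$
acts trivially and $SO(n)$ is connected. Hence the stabilizer preserves the
orientations of $T_I\L$, and the closed connected manifold $\L$ is orientable.
Fix an orientation and take $I$ as base point. The two maps to be considered
are
\[
\sigma(A):=\Theta(I,A)=A^{-1}=\bar A
\qquad\text{and}\qquad
q(A):=\Theta(A,I)=A^2 .
\]
Being a diffeomorphism, $\sigma$ has degree $\pm1$.

Our only tool for $q$ is the oriented intersection number, see
\cite[Chapter 3]{GP} or \cite[Chapter 5]{Hirsch}. Let $W\subset\L$ be open, and
let $f,h:W\to\L$ be smooth maps whose coincidence set $\{f=h\}$ is compact.
Write $\ind_W(f,h)$ for the intersection number of $(f,h):W\to\L\times\L$ with
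the diagonal. That is, after a compactly supported perturbation making the
intersection transverse, each coincidence point $x$ is counted with the sign of
$\det(df_x-dh_x)$. This integer is unchanged if $W$ is shrunk to a smaller
neighborhood of the coincidence set, and under homotopies during which all
coincidences stay in a fixed compact subset of $W$. By definition, for a smooth
map $f:\L\to\L$,
\[
\ind_\L(f,\mathrm{const})=\deg f
\qquad\text{and}\qquad
\ind_\L(\id,f)=\Lambda(f),
\]
where $\Lambda(f)$ is the Lefschetz number.

The theorem is a consequence of the next proposition.

\begin{Prop}\label{prop:degree}
For $n=2m+1$ we have $\deg q=\Lambda(\sigma)=2^{m+1}$.
\end{Prop}

\begin{proof}
Let $W\subset\L$ be the open set of matrices that do not have $i$ as an
eigenvalue. Choose a holomorphic logarithm on $\C\setminus i[0,\infty)$ and put
$A^t=\exp(t\log A)$ for $A\in W$ and $t\in\R$. This is a smooth function of
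$(t,A)$. The matrix $\log A$ is skew-Hermitian, and it is symmetric because it
is a polynomial in $A$. So $A^t\in\L$, and we may define
\[
f_t,h_t:W\to\L,\qquad f_t(A)=A^{t+1},\quad h_t(A)=A^{t-1},\qquad 0\le t\le1 .
\]
For every $t$ the coincidence set of $f_t$ and $h_t$ is
$\{A\in\L\mid A^2=I\}$, a compact subset of $W$. Since $(f_1,h_1)=(q,I)$ and
$(f_0,h_0)=(\id,\sigma)$ on $W$, we conclude that
\[
\deg q=\ind_W(q,I)=\ind_W(\id,\sigma)=\Lambda(\sigma).
\]
The value of $\Lambda(\sigma)$ is supplied by Lemma~\ref{lm:lef}.
\end{proof}

\begin{Lemma}\label{lm:lef}
For $n=2m+1$ we have $\Lambda(\sigma)=2^{m+1}$.
\end{Lemma}

\begin{proof}
Split $\R^n$ orthogonally into $m$ planes and a line. Let $g\in SO(n)$ fix the
line and rotate the planes through distinct angles in $(0,\pi/2)$. The
eigenvalues of $g$ are distinct and have positive real part. The map
\[
\sigma_g:\L\to\L,\qquad \sigma_g(A)=g\bar Ag^{-1},
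\]
is homotopic to $\sigma$, and it is an isometry for the metric induced from
$\C^{n\times n}$.

A matrix $A=X+iY\in\L$, with $X,Y$ real, is fixed by $\sigma_g$ if and only if
$gX=Xg$ and $gY=-Yg$. The second equation forces $Y=0$, because $g$ and $-g$
have no common eigenvalue. The fixed points are therefore the real symmetric
orthogonal matrices commuting with $g$, that is, the reflections in
$g$-invariant subspaces of $\R^n$. These subspaces are the sums of some of the
$m+1$ summands, so there are $2^{m+1}$ fixed points.

At each of them the differential $D$ of $\sigma_g$ is orthogonal. It fixes no
non-zero vector, since otherwise $\sigma_g$ would fix a whole geodesic. Hence
$\id-sD$ is invertible for $0\le s\le1$, and so $\det(\id-D)>0$. Every fixed
point is thus transverse and counts $+1$, which gives
$\Lambda(\sigma)=\Lambda(\sigma_g)=2^{m+1}$.
\end{proof}

\begin{Rmk}
If one only wants $\deg q\neq0$, Lemma~\ref{lm:lef} can be replaced by a
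classical observation of \'E.~Cartan \cite{Cartan}. By averaging, each class in
$H^k(\L;\R)$ is represented by a $U(n)$-invariant form $\alpha$. The form
$\sigma^*\alpha$ is again invariant and $d\sigma_I=-\id$, so
$\sigma^*\alpha=(-1)^k\alpha$. The Lefschetz trace formula now gives
\[
\deg q=\Lambda(\sigma)=\sum_k\dim H^k(\L;\R)>0 .
\]
Comparison with Lemma~\ref{lm:lef} shows that the exterior algebra in
Corollary~\ref{cor:fuks} has exactly $m+1$ generators.
\end{Rmk}

\end{document}
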